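\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Prog}{\mathcal{P}}
\newcommand{\TS}{\mathrm{TS}}
\newcommand{\minTS}{\mathit{minTS}}
\newcommand{\Alg}{\mathit{Alg}}
\newcommand{\peek}{\mathit{peek}}
\newcommand{\init}{\mathit{init}}
\newcommand{\done}{\mathit{done}}
\newcommand{\await}{\mathit{await}}
\newcommand{\wrt}[2]{{#1}{!}{#2}}
\newcommand{\rd}[2]{{#1}{?}{#2}}
\newcommand{\act}[1]{\xrightarrow{\,#1\,}}

\title{A Short Proof that Stateful Partial-Order Reduction Is Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:}
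A stateful partial-order method represents the runs of a concurrent system, up to
commutation of independent actions, by a transition system that should be as small
as possible. Herbreteau, Larroze-Jardin\'e, Point and Walukiewicz proved that,
unless P${}={}$NP, no algorithm comes polynomially close to the smallest such
transition system in time polynomial in its size and the size of the input.

We give a shorter proof of this theorem. It reduces the Hamiltonian path problem to
a system with one writer, one reader, and some one-place buffers. The argument has
two short lemmas, and needs no lower bound on the size of reduced transition
systems. It also shows that two clients suffice for hardness.

\section{Introduction}

Partial-order methods save work in the exploration of a concurrent system by
treating two runs as the same when they differ only in the order of independent
actions. A stateful method stores its representative runs in a \emph{reduced
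transition system}. One would like the cost of building it to be polynomial in the
size of the input and of the best possible result. Herbreteau, Larroze-Jardin\'e,
Point and Walukiewicz~\cite{HLPW} call an algorithm \emph{excellent} if it achieves
this and its output is polynomially close to the best one. Their main theorem says
that there is no such algorithm unless P${}={}$NP.

Their proof starts from 3-SAT. One process guesses a valuation and then checks the
clauses, a second process erases the guess, and an additional gadget sets up a race
between the two. They construct a small reduced system for unsatisfiable formulas,
bound the size of all reduced systems from below for satisfiable ones, and pad the
formula to separate the two bounds.

We prove the same theorem, in the same model, with two simplifications.
\begin{itemize}
  \item \emph{One mechanism does all the work.} A writer fills one-place buffers
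  and a reader empties them. A full buffer blocks the writer, so there is no
  checking phase. The race takes place on one of the buffers, so it needs no
  processes of its own. The small reduced system is just the writer, with every
  write followed by the matching read.
  \item \emph{There is no counting and no padding.} A reduced system shows which
  actions can be executed. So if the algorithm stops early, we can read the answer
  from its output.
\end{itemize}
The only outside result we use is the NP-completeness of the Hamiltonian path problem.

\section{Overview of the paper}

Take a directed graph with $n$ vertices and a start vertex $z$, and place a buffer
at each vertex. The writer walks through the graph from $z$, leaving the number $i$
in the buffer of the $i$-th vertex it visits. The reader collects the numbers
$1,2,\dots,n$ in this order. After $n$ writes the writer tries an action $\peek$,
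which is possible only if $1$ is still in the buffer of $z$. This requires that the
reader has not started, and hence that the walk has not repeated a vertex. So
$\peek$ can happen exactly when there is a Hamiltonian path from $z$. If it cannot
happen, then every read commutes back to the position just after its write, and a
reduced system need only remember where the writer is.

For example, consider vertices $z,a,b$ with edges $z\leftrightarrow a$ and
$z\leftrightarrow b$. Let $\wrt vi$ and $\rd vi$ denote writing and reading $i$ at
vertex $v$. After $\wrt z1\ \wrt a2$ the writer must return to $z$, so it has to
wait for $\rd z1$, and this rules out $\peek$. Every full run is equivalent to
\[
  \wrt z1\ \ \rd z1\ \ \wrt a2\ \ \rd a2\ \ \wrt z3\ \ \rd z3
\]
or to the same sequence with $b$ in place of $a$. Once we add an edge $a\to b$, the
run $\wrt z1\ \wrt a2\ \wrt b3\ \peek$ appears.

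Section~\ref{sec:model} recalls the definitions, and Section~\ref{sec:hard} contains
the whole proof. Section~\ref{sec:gap} is an addition that the proof does not use.
It shows that the same construction also gives an exponential gap in the minimal
size, like the one in~\cite{HLPW}.

\section{Related work}

The theorem and the model are from~\cite{HLPW}. We also owe the general plan to that
paper: let one process erase the choices of another, arrange a race that can be won
only on positive instances, and run the hypothetical algorithm under a time limit.
What we contribute is the writer/reader construction and the shorter argument it
allows. A later conference version~\cite{HLW} states the bound for acyclic programs
with await instructions. Our comparison of proofs refers to the text
of~\cite{HLPW}; for~\cite{HLW} we rely on the abstract only.

The individual techniques are classical. Time limits are the usual way to refute
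output-polynomial algorithms~\cite{LLR}. The commutation step in
Lemma~\ref{lem:small} is the persistent set argument~\cite{God} for a set with one
element. Section~\ref{sec:gap} uses a fooling set~\cite{Bir}. Hamiltonicity has been
encoded with per-vertex channels before, in the study of consistency testing for
message-passing executions~\cite{SMMP}.

Other hardness results on partial-order methods concern different questions, such
as computing alternatives in unfoldings~\cite{NRSCP} or counting equivalence classes
of runs~\cite{ZMMO}.

\section{Client/server systems and their reductions}\label{sec:model}

We use the definitions of~\cite{HLPW}. A \emph{transition system} is a finite
directed graph with an initial state and with edges labeled by actions, such that
the edges leaving a state have distinct labels. A \emph{run} is a path, identified
with its sequence of labels. It is \emph{maximal} if it ends in a \emph{terminal}
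state, one with no outgoing edge. It is \emph{full} if, in addition, it starts in
the initial state.

\begin{definition}
  A \emph{client/server system} $\Prog$ is a finite family of transition systems,
  called processes, each of which is either a client or a server. Clients are
  acyclic. Each action belongs to the alphabets of exactly two processes, a client
  and a server, which form its \emph{domain}.

  The transition system $\TS(\Prog)$ is the product of the processes, started in
  the tuple of their initial states. An action is \emph{enabled} when both processes
  of its domain can take it. Executing it moves these two and no other.
\end{definition}

Every action advances an acyclic client, so every run extends to a maximal one.

Actions with disjoint domains are \emph{independent}. Two sequences are
\emph{equivalent}, written $u\sim u'$, if swaps of adjacent independent actions turn
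one into the other. Such a swap transforms a run of $\TS(\Prog)$ into a run with the
same endpoints, since the two actions involve different components.

\begin{definition}
  A transition system $T$ is a \emph{reduced system} for $\Prog$ if it is
  \begin{itemize}
    \item \emph{sound}: all full runs of $T$ are full runs of $\TS(\Prog)$, and
    \item \emph{complete}: each full run of $\TS(\Prog)$ is equivalent to some full
    run of $T$.
  \end{itemize}
  The least number of states of a reduced system for $\Prog$ is denoted
  $\minTS(\Prog)$.
\end{definition}

Transition systems are given explicitly, in inputs as well as in outputs, and
$|\Prog|$ is the length of the description of $\Prog$.

\section{Near-optimal reduction is NP-hard}\label{sec:hard}

\begin{definition}
  A deterministic algorithm is an \emph{excellent POR algorithm} if, for some
  polynomials $q$ and $r$, on every input $\Prog$ it outputs a reduced system for
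  $\Prog$ of size at most $q(\minTS(\Prog))$ within $r(|\Prog|+\minTS(\Prog))$ steps.
\end{definition}

\begin{theorem}[\cite{HLPW}]\label{thm:main}
  An excellent POR algorithm can exist only if $\mathrm{P}=\mathrm{NP}$.
\end{theorem}

We reduce from the following NP-complete problem~\cite[GT39]{GJ}: given a directed
graph $G=(V,E)$ and a vertex $z$, is there a \emph{Hamiltonian path}, by which we
mean a path that starts in $z$ and visits each vertex exactly once?

Let $n=|V|$. The system $\Prog_G$ has two clients, the \emph{writer} $W$ and the
\emph{reader} $R$, and a server $B_v$, called a \emph{buffer}, for each $v\in V$.
Below, $v$ and $v'$ range over $V$, and $i$ over $\{1,\dots,n\}$. The actions are
\emph{writes} $\wrt vi$ with domain $\{W,B_v\}$, \emph{reads} $\rd vi$ with domain
$\{R,B_v\}$, and $\peek$ with domain $\{W,B_z\}$. The transitions are:
\[
\renewcommand{\arraystretch}{1.5}
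\begin{array}{ll}
  W:   & \init\act{\wrt z1}(1,z),\qquad (n,v)\act{\peek}\done,\\
       & (i-1,v')\act{\wrt vi}(i,v)\quad\text{if $i\ge2$ and $(v',v)\in E$;}\\
  R:   & i-1\act{\rd vi}i;\\
  B_v: & 0\act{\wrt vi}i\act{\rd vi}0,\qquad\text{and, in $B_z$ only,}\quad
         1\act{\peek}1.
\end{array}
\]
The writer starts in $\init$, and all other processes start in $0$. A buffer is
\emph{empty} in state $0$ and \emph{holds} $i$ in state $i$. Both clients are
acyclic, and $\Prog_G$ can be computed from $(G,z)$ in polynomial time. Note that the
writer writes the numbers $1,2,\dots$ in order, each at most once.

\begin{lemma}\label{lem:peek}
  Some full run of $\TS(\Prog_G)$ contains $\peek$ if and only if $G$ has a
  Hamiltonian path.
\end{lemma}

\begin{proof}
  A Hamiltonian path $v_1\dots v_n$ gives the full run
  \begin{equation}\label{eq:run}
    \wrt{v_1}{1}\ \cdots\ \wrt{v_n}{n}\ \ \peek\ \ \rd{v_1}{1}\ \cdots\ \rd{v_n}{n}.
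  \end{equation}
  Conversely, before executing $\peek$ the writer has done
  $\wrt{v_1}{1},\dots,\wrt{v_n}{n}$ for some walk $v_1\dots v_n$ from $z$. At the
  moment of $\peek$ the number $1$ is still in $B_z$. The first action of the reader
  would have removed it, so there has been no read. Hence no buffer has been written
  twice, and $v_1,\dots,v_n$ are distinct.
\end{proof}

\begin{lemma}\label{lem:small}
  If $G$ has no Hamiltonian path then $\minTS(\Prog_G)\le 2n^2+1$.
\end{lemma}

\begin{proof}
  Obtain $T$ from $W$ by deleting $\done$, and replacing each transition
  $s\act{\wrt vi}(i,v)$ with
  \[
    s\act{\wrt vi}\overline{(i,v)}\act{\rd vi}(i,v),
  \]
  where there is one new state $\overline{(i,v)}$ for each pair $(i,v)$. So $T$ has
  at most $2n^2+1$ states. We show that it is a reduced system.

  For $s=(i,v)$, let $[s]$ be the global state with the writer in $s$, the reader in
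  $i$, and all buffers empty. Let $[\init]$ be the initial global state. The actions
  enabled in $[s]$ are exactly the writes leaving $s$. If $\wrt vi$ is one of them,
  then $\wrt vi\ \rd vi$ leads from $[s]$ to $[(i,v)]$. Hence a full run of $T$,
  ending in $s$, is a run of $\TS(\Prog_G)$ ending in the terminal state $[s]$. This
  gives soundness.

  For completeness, we show that every maximal run $u$ from a reachable state $[s]$
  is equivalent to a maximal run of $T$ from $s$. We use induction on the length of
  $u$. If $u$ is empty then $s$ is terminal in $T$. Otherwise $u$ starts with a write
  $\wrt vi$, which enables $\rd vi$. Until this read occurs, neither process of its
  domain can take part in another action:
  \begin{itemize}
    \item $R$ is waiting for the number $i$, which is in $B_v$ and is never written
    again;
    \item $B_v$ holds $i$, so its only other possible action is $\peek$, which never
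    occurs by Lemma~\ref{lem:peek}.
  \end{itemize}
  Thus $\rd vi$ stays enabled, so it occurs in the maximal run $u$, and it is
  independent of all actions between $\wrt vi$ and itself. Moving it to the left
  gives $u\sim\wrt vi\ \rd vi\ u'$, where $u'$ is a maximal run from $[(i,v)]$. The
  induction hypothesis applies to $u'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $\Alg$ be an excellent POR algorithm. We may assume that its time bound $r$ is
  nondecreasing. Given $(G,z)$, run $\Alg$ on $\Prog_G$ for $r(|\Prog_G|+2n^2+1)$
  steps.

  If it has not stopped, then $\minTS(\Prog_G)>2n^2+1$, and $G$ has a Hamiltonian
  path by Lemma~\ref{lem:small}.

  If it has stopped, then we have a reduced system of polynomial size. Equivalent
  runs contain the same actions. So by soundness, completeness and
  Lemma~\ref{lem:peek}, $G$ has a Hamiltonian path if and only if this reduced system
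  has a full run containing $\peek$. We check this by graph search, looking for a
  $\peek$-edge that is reachable from the initial state and from which a terminal
  state is reachable.

  In both cases we have solved the Hamiltonian path problem in polynomial time.
\end{proof}

The proof does not use the size bound $q$, and it calls $\Alg$ only on systems with
two clients.

\begin{remark}\label{rem:await}
  Shared variables can be used instead of buffers. Make $B_v$ a variable with values
  $0,\dots,n$, initially $0$. A client can assign to it at any time, or execute
  $\await(B_v=k)$ when its value is $k$. Replace
  \[
    \wrt vi\ \text{ by }\ \await(B_v=0);\,B_v:=i,\qquad
    \rd vi\ \text{ by }\ \await(B_v=i);\,B_v:=0,
  \]
  and $\peek$ by the writer's $\await(B_z=1)$. In Lemma~\ref{lem:peek}, the value $1$
  in $B_z$ still shows that no variable has been reset. In Lemma~\ref{lem:small}, a
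  nonempty maximal run from $[s]$ must start with the two instructions of a write.
  The writer then cannot access $B_v$ until it is reset, so the two instructions of
  the matching read move to the left one after the other. The bound becomes
  $4n^2+1$, and the proof of the theorem goes through with this bound.
\end{remark}

\section{Approximating $\minTS$ is NP-hard}\label{sec:gap}

The counting argument of~\cite{HLPW} has a consequence of its own: even the number
$\minTS(\Prog)$ is hard to approximate. Our construction gives this too.

\begin{proposition}
  Let $q$ be a polynomial. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time
  algorithm computes from $\Prog$ a number between $\minTS(\Prog)$ and
  $q(|\Prog|+\minTS(\Prog))$.
\end{proposition}

\begin{proof}
  We first show that $\minTS(\Prog_G)$ is at least the number of Hamiltonian paths of
  $G$. For such a path $\pi$, write the run~\eqref{eq:run} as $x_\pi y_\pi$, where
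  $y_\pi$ consists of the reads. Adjacent actions of this run always share a process,
  so it is equivalent only to itself. It is therefore a full run of every reduced
  system. If $x_\pi$ and $x_{\pi'}$ reach the same state of a reduced system, then
  $x_\pi y_{\pi'}$ is a full run of $\TS(\Prog_G)$ by soundness. Since $\rd vi$ can
  occur only after $\wrt vi$, we get $\pi=\pi'$.

  Now form $G'$ by adding $n$ new vertices to $G$, with an edge to each new vertex
  from every other vertex, old or new. No edge leads back to $G$, so the Hamiltonian
  paths of $G'$ are those of $G$ followed by the new vertices in any order. If $G$
  has a Hamiltonian path then $\minTS(\Prog_{G'})\ge n!$. If not, then
  $\minTS(\Prog_{G'})\le 8n^2+1$ by Lemma~\ref{lem:small}. As $|\Prog_{G'}|$ is
  polynomial in $n$, for all large $n$ the computed number is at least $n!$ exactly
  when $G$ has a Hamiltonian path.
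\end{proof}

\section{Conclusions}

The hardness of stateful partial-order reduction is already present in a writer and
a reader connected by one-place buffers. Without $\peek$, such a system always has a
reduced system of quadratic size. With it, an algorithm has to find out whether the
writer can get $n$ steps ahead of the reader, and this is the Hamiltonian path
problem.

Our argument does not settle the conjecture of~\cite{HLPW} on a similar bound for
stateless methods. A graph with no Hamiltonian path may have exponentially many
walks, so an algorithm that lists one run per equivalence class may legitimately
take exponential time on $\Prog_G$.

\begin{thebibliography}{9}

\bibitem{Bir}
J.-C. Birget.
Intersection and union of regular languages and state complexity.
\emph{Information Processing Letters}, 43(4):185--190, 1992.

\bibitem{GJ}
M.~R. Garey and D.~S. Johnson.
\emph{Computers and Intractability: A Guide to the Theory of NP-Completeness}.
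Freeman, 1979.

\bibitem{God}
P.~Godefroid.
\emph{Partial-Order Methods for the Verification of Concurrent Systems}.
LNCS 1032, Springer, 1996.

\bibitem{HLPW}
F.~Herbreteau, S.~Larroze-Jardin\'e, G.~Point, and I.~Walukiewicz.
Revisiting stateful partial-order reduction.
arXiv:2411.16921, 2024.

\bibitem{HLW}
F.~Herbreteau, S.~Larroze-Jardin\'e, and I.~Walukiewicz.
Partial-order reduction is hard.
In \emph{CONCUR 2025}, LIPIcs 348, article 22, 2025.

\bibitem{LLR}
E.~L. Lawler, J.~K. Lenstra, and A.~H.~G. Rinnooy Kan.
Generating all maximal independent sets: NP-hardness and polynomial-time algorithms.
\emph{SIAM Journal on Computing}, 9(3):558--565, 1980.

\bibitem{NRSCP}
H.~T.~T. Nguyen, C.~Rodr\'iguez, M.~Sousa, C.~Coti, and L.~Petrucci.
Quasi-optimal partial order reduction.
In \emph{CAV 2018}. arXiv:1802.03950.

\bibitem{SMMP}
Z.~Shi, L.~M{\o}ldrup, U.~Mathur, and A.~Pavlogiannis.
The complexity of testing message-passing concurrency.
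arXiv:2505.05162, 2025.

\bibitem{ZMMO}
M.~Zhang, R.~Majumdar, U.~Mathur, and C.-H.~L. Ong.
Quantifying the advantage of coarser DPOR.
arXiv:2611.18069, 2026.

\end{thebibliography}

\end{document}
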